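\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathcal P}
\newcommand{\bb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\mm}{\mathcal M}
\newcommand{\ttt}{\mathcal T}
\newcommand{\da}{\mathcal G}

\begin{document}

\title{A short proof of Sapir's aspherical embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sapir showed that the Higman embedding theorem holds within the class of aspherical presentations. We give a short proof that uses no $S$-machines, van Kampen diagrams or small cancellation. The relators are realized as the cycles of a graph built from a counter machine. The resulting presentation is made finite by finitely many amalgamations, each of which preserves asphericity by Whitehead's theorem. Higman's theorem is not assumed, and is reproved along the way.
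\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give a short proof of the theorem below. The terminology is fixed in Section~\ref{ss:pres}, and a more precise statement is Theorem~\ref{th:main}.

\begin{theorem}[Sapir \cite{Sa}]\label{th:intro}
Let $\Gamma$ have an aspherical presentation $\la A\mid R\ra$ with $A$ finite and $R$ recursively enumerable. Then $\Gamma$ is a subgroup of a group that has a finite aspherical presentation.
\end{theorem}

Sapir combined this theorem with Gromov's random groups \cite{Gro} and Davis' reflection construction \cite{Da}. He obtained the first closed aspherical manifolds whose fundamental groups coarsely contain expanders.

Without the word ``aspherical'', the statement is Higman's embedding theorem \cite{Hi}. As explained in \cite{Sa}, the earlier proofs of that theorem create essential spheres, because they make a non-trivial element commute with $\Gamma$. Fournier-Facio and Zaremsky \cite{FZ} showed that, apart from degenerate cases, Higman's rope trick never even gives a group of type $FP_3$. Embeddings into groups of type $F_n$ and $F_\infty$ were found recently \cite{BM,OA}, but the target groups there contain torsion and so have no aspherical presentation. The only earlier proof of Theorem~\ref{th:intro} known to us is Sapir's. It joins two $S$-machines by means of auxiliary small cancellation groups, proves a congruence extension property, and then analyzes the diagrams over the resulting presentation.

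Our proof has three steps. First we construct a labeled graph $\Lambda$ with exactly one cycle for each word of $R$, whose edges form finitely many orbits of free groups. This is the only place where computability appears. Second, we take generators $u_v,z_v$ for the vertices and $\ell_e$ for the edges, and for an edge $e$ from $v$ to $v'$ with label $a$ we impose
\[
\ell_eu_v=u_{v'},\qquad \ell_ez_va=z_{v'}.
\]
Going around a cycle, these relations force its label to be trivial. In fact this presentation is homotopy equivalent to the wedge of $\la A\mid R\ra$ with some circles. But the relations of \emph{one} of the two kinds, taken over \emph{one} orbit of edges, present a free subgroup. Third, this freeness allows us to replace each orbit of generators, and then each orbit of relators, by finitely many cells. Every replacement is an amalgamated product, so injectivity and asphericity come for free.

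Several ingredients are borrowed. Encoding infinitely many generators as conjugates of one letter goes back to Higman, Neumann and Neumann \cite{HNN}. Storing counters as exponents of primes is due to Minsky \cite{Mi}. Stable letters that do arithmetic on the indices of conjugates appear in \cite{Hi} and in the work of Aanderaa and Cohen \cite{AC}. Deducing an orbit of relators from one of them is the device of Baumslag \cite{Ba} and Grigorchuk \cite{Gri}. Reading relators on the cycles of a graph is familiar from \cite{Gro}, and Collins and Miller \cite{CM} encoded computations in groups of dimension two. Finally, two features of our construction have counterparts in \cite{Sa}: each relator has a unique accepting computation, and a relator is obtained by comparing two copies of a computation, only one of which carries it (see also \cite{BORS}). What we believe to be new is the displayed presentation and the way it is made finite.

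Besides the basic theory of amalgamated products and CW complexes, we use Whitehead's asphericity theorem and the universality of counter machines. Both are stated in Section~\ref{s:prelim}.

\section{Preliminaries}\label{s:prelim}

\subsection{Presentations and asphericity}\label{ss:pres}

We write $F(S)$ for the free group on $S$. We identify a presentation, finite or not, with its one-vertex $2$-complex. Thus subpresentations are subcomplexes, and a presentation without relators is a rose. A connected complex is \emph{aspherical} if its universal cover is contractible.

\begin{rk}\label{rk:comb}
The theorem is phrased in \cite{Sa} in terms of combinatorial asphericity, under the following standing convention:
\begin{itemize}
\item[$(*)$] relators are cyclically reduced, are not proper powers, and are pairwise distinct up to cyclic shift and inversion.
\end{itemize}
A presentation satisfying $(*)$ is combinatorially aspherical if and only if it is aspherical \cite[Proposition 1.3]{CCH}. Our finite presentation will satisfy $(*)$, so we obtain Theorem~\ref{th:intro} in both senses.
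\end{rk}

The following moves preserve the homotopy type of a presentation and induce the obvious isomorphisms of groups. Each may involve infinitely many cells.
\begin{itemize}
\item[(M1)] Rewrite the relators in another basis of the free group.
\item[(M2)] Replace some relators by words conjugate to them modulo the relators that are left unchanged.
\item[(M3)] Delete generators $s_i$ together with relators $s_iw_i$, provided that no $s_i$ occurs in any $w_j$ or in any other relator.
\end{itemize}
Indeed, (M1) changes the $1$-skeleton by a homotopy equivalence, (M2) changes attaching maps by homotopies \cite[Proposition 0.18]{Ha}, and (M3) is a collapse. In particular we may treat relators as elements of the free group.

\subsection{Free constructions}

\emph{Whitehead's theorem} (\cite{Wh}, see \cite[Theorem 1B.11]{Ha}) says that a connected graph of spaces is aspherical if its vertex and edge spaces are aspherical CW complexes and its attaching maps are $\pi_1$-injective.

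\begin{df}
A subpresentation $\bb$ of $\pp$ is \emph{good} if $\bb$ is aspherical and $\pi_1\bb\to\pi_1\pp$ is injective. When a map $\pp\to\pp'$ is understood, we write $\pp\preceq\pp'$ to say that this map is $\pi_1$-injective and that $\pp'$ is aspherical if $\pp$ is.
\end{df}

\begin{lemma}[Gluing]\label{l:glue}
Let $\bb$ be good in $\pp$, let $\mm$ be an aspherical presentation, and let $f\colon\bb\to\mm$ be a $\pi_1$-injective cellular map. Let $\pp'=\pp\cup_f\mm$ be the adjunction space. Then $\pp\preceq\pp'$, and $\pi_1\mm$ embeds in $\pi_1\pp'$.
\end{lemma}

\begin{proof}
Since $(\pp,\bb)$ is a CW pair, $\pp'$ is homotopy equivalent to the double mapping cylinder of $\pp\leftarrow\bb\to\mm$. Hence $\pi_1\pp'=\pi_1\pp*_{\pi_1\bb}\pi_1\mm$, and both factors embed. If $\pp$ is aspherical, Whitehead's theorem applies.
\end{proof}

The cells of $\pp'$ are those of $\mm$ and those of $\pp$ outside $\bb$. So the cells of $\bb$ disappear, and no $3$-cells are created. We use this in two ways.

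Let $E$ be a free group of finite rank and let $s$ be a new letter. The elements $s_w=w\iv sw$, $w\in E$, freely generate a subgroup of $E*\la s\ra$. For $b,c\in E$, consider the endomorphism of $E*\la s\ra$ that sends each $w\in E$ to $cwc\iv$ and sends $s$ to $s_{bc\iv}$. It satisfies
\begin{equation}\label{e:act}
(b,c)\cdot w=cwc\iv,\qquad (b,c)\cdot s_w=s_{bwc\iv}\qquad(w\in E).
\end{equation}
These formulas show that we have defined an action of $E\times E$ on $E*\la s\ra$ by automorphisms.

\begin{lemma}[Replacing generators]\label{l:gen}
Suppose that some generators $s_w$ $(w\in E)$ of $\pp$ freely generate a subgroup of $\pi_1\pp$. Form $\pp'$ by replacing them with a letter $s$ and a basis of a new copy of $E$, and substituting $w\iv sw$ for $s_w$ in all relators. Then $\pp\preceq\pp'$.

If a good subpresentation $\bb$ of $\pp$ contains all or none of the $s_w$, then the corresponding subpresentation $\bb'$ of $\pp'$ is good.
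\end{lemma}

\begin{proof}
Let $\cc$ be the rose on the $s_w$, let $\mm$ be the rose of $E*\la s\ra$, and let $f\colon\cc\to\mm$ send $s_w$ to $w\iv sw$. Then $\pp'=\pp\cup_f\mm$, and Lemma~\ref{l:glue} gives $\pp\preceq\pp'$.

If $\bb$ contains no $s_w$, then $\bb'=\bb$, and its group embeds in $\pi_1\pp\le\pi_1\pp'$. Otherwise $\cc$ is good in $\bb$ and $\bb'=\bb\cup_f\mm$. By Lemma~\ref{l:glue}, $\bb'$ is aspherical and $\bb\to\bb'$ is $\pi_1$-injective. Now $\pp'$ is also obtained by gluing $\pp$ to $\bb'$ along this map. By Lemma~\ref{l:glue} again, $\pi_1\bb'$ embeds in $\pi_1\pp'$.
\end{proof}

\begin{lemma}[Replacing relators]\label{l:rel}
Let a free group $H=F(\Sigma)$ act on $F(S)$ by automorphisms, let $\rho\in F(S)$, and suppose that
\[
\bb=\la S\mid h\cdot\rho\ \ (h\in H)\ra,
\]
with one $2$-cell for each $h$, is a good subpresentation of $\pp$. Form $\pp'$ by deleting the relators $h\cdot\rho$ with $h\ne1$, and adding new generators $\Sigma$ and the relations
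\[
\sigma s\sigma\iv=\sigma\cdot s\qquad(\sigma\in\Sigma,\ s\in S).
\]
Then $\pp\preceq\pp'$, by a map that is the identity on the generators of $\pp$.
\end{lemma}

\begin{proof}
The presentation $\ttt=\la S,\Sigma\mid\sigma s\sigma\iv=\sigma\cdot s\ra$ of $F(S)\rtimes H$ is a graph of roses, so it is aspherical by Whitehead's theorem. Let $\mm$ be $\ttt$ with the relator $\rho$ added. Let $\widetilde\ttt\subset\widetilde\mm$ be the regular covers defined by the projections onto $H$. Their vertices are the elements of $H$.

The complex $\widetilde\ttt$ is aspherical with group $F(S)$. Hence it deformation retracts to the rose on $S$ at the vertex $1$. The complex $\widetilde\mm$ is obtained from $\widetilde\ttt$ by attaching one $2$-cell for each $h\in H$, along the loop labeled $\rho$ at the vertex $h$. This loop is freely homotopic in $\widetilde\ttt$ to the loop $h\rho h\iv$ at the vertex $1$, and so to the loop $h\cdot\rho$ in the rose. Therefore the inclusion of the rose extends to a homotopy equivalence $\bb\to\widetilde\mm$.

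It follows that $\mm$ is aspherical and that the composition $f\colon\bb\to\widetilde\mm\to\mm$ is $\pi_1$-injective. Since $f$ is the identity on the $1$-skeleton of $\bb$, we have $\pp'=\pp\cup_f\mm$. Apply Lemma~\ref{l:glue}.
\end{proof}

\subsection{Counter machines}

Fix a finite non-empty alphabet $A$. A \emph{counter machine} has $N$ counters with values in $\N=\{0,1,\dots\}$ and a finite set $Q$ of states. Among these are a start state $q_0$ and an accept state $q_1\ne q_0$. Each state $q$ carries at most one instruction, and $q_1$ carries none. An instruction has one of three forms:
\begin{itemize}
\item[(I)] increase counter $j$ by $1$ and go to $q'$;
\item[(D)] if counter $j$ is positive, decrease it by $1$ and go to $q'$; otherwise go to $q''$;
\item[(P)] print $a\in A^{\pm1}\cup\{1\}$ and go to $q'$.
\end{itemize}
Printing the empty word $1$ does nothing. By inserting such instructions we may, and do, assume that $q'$ and $q''$ always differ from $q$.

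We use the classical fact that every partial recursive function $f$ from $\N$ to $\N$ is computed by a machine with instructions (I) and (D) \cite[Chapters 11 and 14]{Mi}. That is, started at $q_0$ with counters $(k,0,\dots,0)$, the machine reaches $q_1$ if and only if $f(k)$ is defined, and then counter $1$ holds $f(k)$.

Call a vector $\kappa\in\N^N$ \emph{accepted} if the run that starts at $q_0$ with counters $\kappa$ reaches $q_1$.

\begin{lemma}\label{l:machine}
Let $R$ be a recursively enumerable set of words in $A^{\pm1}$. There is a counter machine such that
\begin{enumerate}
\item the run from each accepted vector ends with all counters equal to $0$;
\item sending an accepted vector to the word printed during its run is a bijection from the set of accepted vectors onto $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A^{\pm1}=\{b_1,\dots,b_n\}$. Give the word $b_{d_1}\cdots b_{d_l}$ the number $d_1+d_2n+\dots+d_ln^{l-1}$. This is a bijection between words and $\N$. Let $f(k)=k$ if $k$ is the number of a word in $R$, and let $f(k)$ be undefined otherwise.

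The machine works in four stages. First it tests all counters except the first, and goes to a dead-end state if one of them is non-zero. Second, it computes $f(k)$, where $k$ is the value of the first counter. Third, while $k>0$, it writes $k=d+nk'$ with $1\le d\le n$, prints $b_d$, and replaces $k$ by $k'$. (Division by $n$ is a loop with $n$ instructions (D), in which a spare counter collects the quotient.) Last, it empties all counters and goes to $q_1$.
\end{proof}

\section{An auxiliary graph}

Let $F=F(x,y,t)$. A map $\alpha$ from a group $H$ to $F$ is \emph{affine} if
\[
\alpha(h)=\phi(h)\,c\,\psi(h)\iv
\]
for some $c\in F$ and homomorphisms $\phi,\psi\colon H\to F$. We fix such a choice and write $\bar\alpha=(\phi,\psi)\colon H\to F\times F$. Then
\begin{equation}\label{e:aff}
\alpha(kh)=\phi(k)\,\alpha(h)\,\psi(k)\iv\qquad(k,h\in H).
\end{equation}
For instance, $h\mapsto c'\phi(h)c''$ is affine, since it equals $(c'\phi(h)c'^{-1})\,c'c''$.

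\begin{df}
A \emph{rule} over a finite set $Q$ is a tuple $\theta=(q,q',H,\alpha,\omega,a)$, where
\begin{itemize}
\item $q$ and $q'$ are distinct elements of $Q$, and $a\in A^{\pm1}\cup\{1\}$;
\item $H$ is a free group of finite rank;
\item $\alpha,\omega\colon H\to F$ are affine, and $\alpha$ is injective.
\end{itemize}
A finite set of rules defines a directed labeled graph, which we call an \emph{affine graph}. Its vertex set is $Q\times F$. For every rule $\theta$ and every $h\in H$ it has a \emph{$\theta$-edge} $e=(\theta,h)$ with label $a_e=a$, going from $e_-=(q,\alpha(h))$ to $e_+=(q',\omega(h))$.
\end{df}

By a \emph{cycle} we mean a subgraph homeomorphic to a circle. Its edges are not assumed to be coherently directed.

\begin{prop}\label{p:graph}
For every recursively enumerable set $R$ of words in $A^{\pm1}$ there is an affine graph $\Lambda$ whose cycles are directed, pairwise disjoint, and in bijection with $R$. The cycle corresponding to $r$ has label $r$ when read from a suitable vertex.
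\end{prop}

\begin{proof}
Take the machine of Lemma~\ref{l:machine}, with set of states $Q$, and choose distinct primes $p_1,\dots,p_N$. Let $w\mapsto w^{[p]}$ be the injective endomorphism of $F$ that sends $x$ to $x^p$ and fixes $y$ and $t$. The instruction at a state $q$ gives the rules whose edges are listed below. In these rules $H=F$, the element $w$ ranges over $F$, and $p=p_j$.
\[
\begin{array}{lll}
\text{(I)} & (q,\,w)\to(q',\,tw^{[p]}); &\\[2pt]
\text{(D)} & (q,\,w^{[p]})\to(q',\,tw), &\\[2pt]
 & (q,\,w^{[p]}x^i)\to(q'',\,tw^{[p]}x^i) & \text{(one rule for each $0<i<p$)};\\[2pt]
\text{(P)} & (q,\,w)\to(q',\,tw). &
\end{array}
\]
We add one \emph{closing rule}, with $H=\la y,t\ra$:
\[
(q_1,\,hx)\to(q_0,\,y^nx^n),\qquad\text{where $n$ is the exponent sum of $y$ in $h$.}
\]
The map $h\mapsto y^nx^n$ is affine, with $\phi(h)=y^n$, $c=1$ and $\psi(h)=x^{-n}$. A rule (P) is labeled by the word it prints, and all other rules are labeled by $1$. Informally, $x$ stores the counters, $y$ remembers the input, and $t$ is a clock.

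At most one edge leaves each vertex of the resulting graph $\Lambda$. Indeed, each $\alpha$ is injective, and the rules of an instruction (D) are distinguished by the exponent sum of $x$ modulo $p$ at the initial vertex. A cycle has as many edges as vertices, so it contains the edge leaving each of its vertices. Hence cycles are directed and pairwise disjoint. Every edge other than a closing edge increases the exponent sum of $t$. So every cycle contains a closing edge, and therefore a vertex $v_n=(q_0,y^nx^n)$ with $n\in\Z$.

Follow the directed path from $v_n$, up to its first closing edge if there is one. After $i$ steps it is at a vertex $(q,t^iy^nx^m)$. An instruction (I) multiplies $m$ by $p_j$. An instruction (D) divides $m$ by $p_j$ if $p_j\mid m$, and otherwise keeps $m$ and goes to $q''$. An instruction (P) keeps $m$. A closing edge is available exactly when $q=q_1$ and $m=1$, and it leads back to $v_n$.

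The value $m=1$ can be reached only if $n=p_1^{k_1}\cdots p_N^{k_N}$ for some $\kappa=(k_1,\dots,k_N)\in\N^N$. For such $n$ the path follows the run from $\kappa$, the counters being the exponents of the primes in $m$. By Lemma~\ref{l:machine}(1), $v_n$ lies on a cycle if and only if $\kappa$ is accepted. This cycle has only one closing edge, so it determines $n$ and $\kappa$. Its label, read from $v_n$, is the word printed during the run. Lemma~\ref{l:machine}(2) completes the proof.
\end{proof}

\section{The main construction}\label{s:constr}

Let $\Gamma=\la A\mid R\ra$ with $A$ finite and $R$ recursively enumerable. We may assume that $A$ is non-empty and that
\begin{equation}\label{e:inf}
\text{every letter of $A$ has infinite order in $\Gamma$.}
\end{equation}
To arrange this, add a free generator $a_0$ and rewrite the relators in the basis $\{a_0\}\cup\{aa_0: a\in A\}$. This replaces $\Gamma$ by $\Gamma*\Z$ and preserves asphericity and recursive enumerability. Every new generator projects to a generator of $\Z$.

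Let $\Lambda$ be the graph of Proposition~\ref{p:graph}. We define three presentations.

\subsection{The presentation $\pp_1$}

The generators of $\pp_1$ are the letters of $A$, two letters $u_v,z_v$ for each vertex $v$ of $\Lambda$, and a letter $\ell_e$ for each edge $e$. Each edge $e$ gives two relators:
\begin{equation}\label{e:rel}
\rho_e=\ell_e\,u_{e_-}\,u_{e_+}\iv,\qquad
\rho'_e=\ell_e\,z_{e_-}\,a_e\,z_{e_+}\iv.
\end{equation}
The generators outside $A$ fall into finitely many \emph{families}, two for each state $q$ and one for each rule $\theta$:
\[
\{u_{(q,w)}\}_{w\in F},\qquad \{z_{(q,w)}\}_{w\in F},\qquad \{\ell_{(\theta,h)}\}_{h\in H}.
\]
Each rule $\theta=(q,q',H,\alpha,\omega,a)$ gives two subpresentations, called \emph{blocks}:
\[
\bb_\theta=\la \ell_e,\,u_v\mid\rho_e\ra,\qquad
\bb'_\theta=\la \ell_e,\,z_v,\,a\mid\rho'_e\ra.
\]
Here $e$ ranges over the $\theta$-edges and $v$ over $\{q,q'\}\times F$. In the list of generators, $a$ stands for the underlying letter of $A$, and it is omitted if $a=1$. Every relator lies in exactly one block, and a block contains either all or none of each family.

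\subsection{The presentation $\pp_2$}

Apply the substitution of Lemma~\ref{l:gen} to every family. The families are replaced by finite bases of the free groups
\[
U_q=F*\la u_q\ra,\qquad Z_q=F*\la z_q\ra,\qquad L_\theta=H*\la\ell_\theta\ra,
\]
each of which has its own copy of $F$ or $H$. The symbols in \eqref{e:rel} now denote the words
\[
u_{(q,w)}=w\iv u_qw,\qquad z_{(q,w)}=w\iv z_qw,\qquad \ell_{(\theta,h)}=h\iv\ell_\theta h
\]
in $U_q$, $Z_q$ and $L_\theta$ respectively. The result is a finitely generated presentation $\pp_2$. In it, the generating sets of the two blocks of $\theta$ are finite bases $S_\theta$ and $S'_\theta$ of
\[
L_\theta*U_q*U_{q'}\qquad\text{and}\qquad L_\theta*Z_q*Z_{q'}*\la a\ra.
\]

The group $H$ of the rule $\theta$ acts on these two free groups factor by factor, by means of \eqref{e:act}. An element $k\in H$ acts
\begin{itemize}
\item on $L_\theta$ as $(k,1)$;
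\item on $U_q$ and $Z_q$ as $\bar\alpha(k)$;
\item on $U_{q'}$ and $Z_{q'}$ as $\bar\omega(k)$;
\item trivially on $\la a\ra$.
\end{itemize}
There is no conflict, because $q\ne q'$. Let $e=(\theta,h)$ and $e'=(\theta,kh)$. By \eqref{e:act} and \eqref{e:aff}, the element $k$ sends $\ell_e$, $u_{e_\pm}$, $z_{e_\pm}$ to $\ell_{e'}$, $u_{e'_\pm}$, $z_{e'_\pm}$. So the relators of each block form one orbit:
\begin{equation}\label{e:orbit}
\rho_{(\theta,h)}=h\cdot\rho_{(\theta,1)},\qquad
\rho'_{(\theta,h)}=h\cdot\rho'_{(\theta,1)}\qquad(h\in H).
\end{equation}

\subsection{The group $\da$}

\begin{df}\label{d:G}
The finite presentation $\pp$ has the generators of $\pp_2$, together with two new letters $\sigma_\theta,\sigma'_\theta$ for each rule $\theta$ and each element $\sigma$ of a basis of its group $H$. Each rule $\theta$ contributes the relations
\begin{align}
\sigma_\theta\,s\,\sigma_\theta\iv&=\sigma\cdot s\quad(s\in S_\theta),&
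\sigma'_\theta\,s\,(\sigma'_\theta)\iv&=\sigma\cdot s\quad(s\in S'_\theta),\label{e:conj}\\
\rho_{(\theta,1)}&=1,&\rho'_{(\theta,1)}&=1,\label{e:seed}
\end{align}
and there are no other relations. We put $\da=\pi_1\pp$.
\end{df}

\section{The main result}

In view of Remark~\ref{rk:comb} and the reduction to \eqref{e:inf}, the next statement implies Theorem~\ref{th:intro}. Its first part is Higman's theorem.

\begin{theorem}\label{th:main}
Let $\Gamma=\la A\mid R\ra$, $\pp$ and $\da$ be as in Section~\ref{s:constr}.
\begin{enumerate}
\item The identity map of $A$ extends to an embedding $\Gamma\to\da$.
\item If $\la A\mid R\ra$ is aspherical, then so is $\pp$.
\item The presentation $\pp$ satisfies $(*)$.
\end{enumerate}
\end{theorem}

We shall show that $\la A\mid R\ra\preceq\pp_1\preceq\pp_2\preceq\pp$, by maps that fix the letters of $A$.

\subsection{The homotopy type of $\pp_1$}

\begin{lemma}\label{l:P1}
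We have $\la A\mid R\ra\preceq\pp_1$. Moreover, $\pi_1\pp_1$ has a subgroup $\Gamma_1\supseteq\Gamma$ such that
\[
\pi_1\pp_1=\Gamma_1*F(\{u_v\})=\Gamma_1*F(\{z_v\}),
\]
where $v$ ranges over all vertices of $\Lambda$.
\end{lemma}

\begin{proof}
By (M1), replace each generator $z_v$ with $g_v=u_v\iv z_v$. Put
\[
\tau_e=g_{e_-}\,a_e\,g_{e_+}\iv.
\]
Then $\rho'_e=\rho_e\,u_{e_+}\tau_eu_{e_+}\iv$. So we may replace every $\rho'_e$ with $\tau_e$ by (M2), and then delete all $\ell_e$ and $\rho_e$ by (M3). What remains is the wedge of the rose on the $u_v$ with
\[
\pp_0=\la A,\ g_v\mid\tau_e\ra.
\]
Let $\Gamma_1=\pi_1\pp_0$. This gives the first free product decomposition. The second follows because $z_v=u_vg_v$ with $g_v\in\Gamma_1$.

It remains to compare $\pp_0$ with $\la A\mid R\ra$. Let $e_1\cdots e_k$ be the cycle that reads $r\in R$ from its vertex $v$. Then
\[
\tau_{e_1}\cdots\tau_{e_k}=g_v\,r\,g_v\iv.
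\]
The cycles are disjoint, so by (M2) we may replace $\tau_{e_k}$ with $r$ for all cycles at once. The relators are now the words of $R$, each taken once, and the words $\tau_e$ for the edges $e$ of a subgraph $T$. This subgraph is $\Lambda$ with one edge removed from each cycle, so it is a forest.

Choose a root in each component of $T$. For each vertex $v$ that is not a root, exchange the generator $g_v$ for $\tau_e$, where $e$ is the first edge on the path in $T$ from $v$ to the root. The word $\tau_e$ involves $g_v$ exactly once, and otherwise only $A$ and a generator closer to the root. By induction on the distance to the root, these exchanges give a new basis of the free group. Apply (M1), and then delete the generators $\tau_e$ together with the relators $\tau_e$ by (M3). We are left with $\la A,\ g_o\ (o\text{ a root})\mid R\ra$.

Thus $\Gamma\le\Gamma_1$, and $\pp_1$ is homotopy equivalent to the wedge of $\la A\mid R\ra$ with a rose.
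\end{proof}

\subsection{Families and blocks}

\begin{lemma}\label{l:good}
Every family freely generates a subgroup of $\pi_1\pp_1$, and every block is good in $\pp_1$.
\end{lemma}

\begin{proof}
For the families of letters $u_v$ and $z_v$ this is part of Lemma~\ref{l:P1}. Fix a rule $\theta=(q,q',H,\alpha,\omega,a)$. For a $\theta$-edge $e$ we have $\ell_e=u_{e_+}u_{e_-}\iv$ in $\pi_1\pp_1$. Consider the retraction of $F(\{u_v\})$ that kills the $u_v$ with $v\in\{q'\}\times F$. Since $q\ne q'$, it sends $\ell_e$ to $u_{e_-}\iv$. The vertices $e_-$ are pairwise distinct because $\alpha$ is injective. Hence these $\ell_e$ freely generate a subgroup.

By (M3), the block $\bb_\theta$ collapses to the rose on its letters $u_v$. Likewise $\bb'_\theta$ collapses to the rose on its letters $z_v$ and, if $a\ne1$, the letter $a$. So both blocks are aspherical. By Lemma~\ref{l:P1} and \eqref{e:inf}, the groups of these roses embed in $\pi_1\pp_1$.
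\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{l:P1} we have $\la A\mid R\ra\preceq\pp_1$. By Lemma~\ref{l:good}, the blocks and the roses on the families are good in $\pp_1$.

Apply Lemma~\ref{l:gen} to the finitely many families, one after another. By the last assertion of that lemma, the blocks and the roses on the remaining families stay good after each step. Hence $\pp_1\preceq\pp_2$, and all blocks are good in $\pp_2$.

By \eqref{e:orbit}, each block of $\pp_2$ has the form required in Lemma~\ref{l:rel}. Apply that lemma to the finitely many blocks, one after another. Different blocks have no relator in common, so after each step the remaining blocks are still subpresentations. They are still good, because the old group embeds in the new one by the identity on generators. The final presentation is $\pp$. Hence $\pp_2\preceq\pp$, which proves (1) and (2).

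For (3), write all elements $\sigma\cdot s$, $u_v$ and $z_v$ as reduced words. Then the relators of $\pp$ are cyclically reduced. A relator from \eqref{e:conj} contains its stable letter once with each sign, so it is not a proper power. Up to cyclic shift and inversion, it determines this stable letter and $s$. A relator from \eqref{e:seed} contains no stable letter and contains $\ell_\theta$ exactly once, so it is not a proper power either. It is determined by $\ell_\theta$ and by whether it involves $u_q$ or $z_q$.
\end{proof}

\begin{rk}
The presentation $\pp_0$ already has the right homotopy type, and its relators also form finitely many orbits. It cannot be used in place of $\pp_1$, because the elements $g_v$ are far from independent: for example, $g_{e_-}=g_{e_+}$ whenever $a_e=1$. Writing $g_v=u_v\iv z_v$ removes this obstacle. Either half of the factorization is a basis of a free factor, and the letters $\ell_e$ ensure that no block has to contain both halves.
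\end{rk}

\end{document}
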